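\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\mm{{\mathfrak m}}
\newcommand\del{\partial}
\newcommand\bb{{\bar\beta}}
\newcommand\minus{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
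\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Deformations of $A$-hypergeometric functions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $A$-hypergeometric system, we determine which solutions
extend holomorphically along a given subvariety of the parameter space. All
of them do exactly when the rank is locally constant on it, and the behavior
across a rank jump is governed by an explicit graded module built from the
faces of $A$. With at most three parameters, every solution is a sum of
solutions that deform along lines. With four or more, there can be solutions
that are not even linear combinations of limits of solutions at other
parameters.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This article describes how the solutions of an arbitrary $A$-hypergeometric
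system depend on its parameter. The central statement is
Theorem~\ref{thm:normalForm}, a normal form that decides, for every parameter
and every subvariety through it, which solutions extend holomorphically along
that subvariety. It gives the optimal form of the theorem of Berkesch Zamaere,
Forsg{\aa}rd and Matusevich on projective toric curves~\cite{BFM16}. It also
lets us find the exact range of dimensions in which their explanation of rank
jumps remains valid.

For a projective toric curve, the parameter space is $\CC^2$. By
\cite[Theorems~1.2 and~1.3]{BFM16}, the solutions vary holomorphically off
finitely many resonant lines, and separately along each of them. Where the
rank jumps, the solution space is spanned by the solutions that deform along
one or the other of two resonant lines. That article leaves open whether the
lines containing no rank jump can be dropped, and what happens for affine or
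higher dimensional toric varieties.

The same authors later treated general matrices~\cite{BFM18}. They proved that
series solutions are holomorphic along each stratum of an infinite hyperplane
arrangement that depends on a regular triangulation. This does not describe
the passage from one stratum to another, which is where rank jumps form. The
rank itself is much better understood. Matusevich, Miller and
Walther~\cite{MMW} identified its jumps with failures of flatness over the
parameter space and located them by local cohomology, and
Berkesch~\cite{berkesch} computed them from certain lattice translates. The
variation of characteristic cycles is treated in~\cite{tan}. As for solutions,
Saito, Sturmfels and Takayama~\cite[Section~3.5]{SST} obtain $\vol(A)$ of them
at any parameter of a homogeneous system, as limits along a generic line. We
decide when such limits, taken from all directions, span the whole solution
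space. (A different perturbation method, and obstructions to it, are studied
in~\cite{saito-log,nakano}.)

Let $A=(a_{ij})$ be a $d\times n$ integer matrix whose columns
$a_1,\dots,a_n$ are nonzero and generate $\ZZ^d$. The cone
$\sigma=\RR_{\geq0}A$ need not be pointed, and $A$ need not be
\emph{homogeneous}, that is, have $(1,\dots,1)$ in its row span. Let $D$ be
the Weyl algebra in $x_1,\dots,x_n,\del_1,\dots,\del_n$, and set
\[
I_A=\langle \del^u-\del^v\mid Au=Av\rangle\subseteq\CC[\del],
\qquad E_i=\sum_{j=1}^n a_{ij}x_j\del_j .
\]
The \emph{$A$-hypergeometric system}~\cite{GKZ} with parameter
$\beta\in\CC^d$ is the left ideal $H_A(\beta)\subseteq D$ generated by $I_A$
and the operators $E_i-\beta_i$.

A \emph{face} $F\preceq A$ is the set of columns lying on a face of $\sigma$.
We write $\vol(F)$ for the volume of $\conv(\{0\}\cup F)$, normalized with
respect to the lattice $\ZZ F$, with $\vol(\varnothing)=1$. A parameter is
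\emph{resonant} if it lies in $\ZZ^d+\CC F$ for a proper face $F$.

Let $Q=\conv(0,a_1,\dots,a_n)$. A point $x\in\CC^n$ is \emph{degenerate} if,
for some nonempty face $\Gamma$ of $Q$ with $0\notin\Gamma$, the Laurent
polynomial $\sum_{a_j\in\Gamma}x_jt^{a_j}$ has a critical point in
$(\CC^*)^d$. The Zariski closure $\Sigma_A$ of the degenerate points is a
proper subvariety. For homogeneous $A$, it is the zero set of the principal
$A$-determinant. Fix $x^0\in U=\CC^n\minus\Sigma_A$, and let $\widetilde U$ be
the universal cover of $U$ based at $x^0$. Let $\Sol(\beta)$ be the space of
germs at $x^0$ of holomorphic solutions of $H_A(\beta)$. Its dimension is the
\emph{rank} of $H_A(\beta)$, and $\cE_A$ is the set of parameters where the
rank exceeds $\vol(A)$.

\begin{definition}
Let $Z$ be a complex space, possibly nonreduced, with a holomorphic map
$b\colon Z\to\CC^d$. A \emph{family of solutions over $Z$} is a holomorphic
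function $\Phi$ on $\widetilde U\times Z$ that is annihilated by $I_A$ and by
the operators $E_i-b_i$. If $b(z)=\bb$, then $\varphi\in\Sol(\bb)$
\emph{deforms along} $(Z,z)$ if $\varphi=\Phi(\cdot,z)$ for a family $\Phi$
over some neighborhood of $z$. We say that $\varphi$ deforms \emph{to order
$r$} along the line $\tau\mapsto\bb+\tau v$ if it deforms along the subspace
of that line defined by $\tau^{r+1}=0$.
\end{definition}

\begin{theorem}
\label{thm:strata}
The following hold for every $A$ and every $\bb\in\CC^d$.
\begin{enumerate}
\item For a reduced, locally closed analytic set $Z\subseteq\CC^d$ containing
$\bb$, the following are equivalent:
\begin{enumerate}
\item the rank of $H_A(\beta)$ is constant on $Z$ near $\bb$;
\item there are families over a neighborhood of $\bb$ in $Z$ that specialize
to a basis of $\Sol(\beta)$ at each of its points;
\item every element of $\Sol(\bb)$ deforms along $Z$.
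\end{enumerate}
\item If $\varphi\in\Sol(\bb)$ deforms to order $d-1$ along a line, then it
belongs to a family over the entire line. Such solutions form a space whose
dimension is the generic rank on that line. For each $d\geq2$, the order $d-1$
cannot be replaced by $d-2$.
\end{enumerate}
\end{theorem}

Thus the finitely many level sets of the rank form the coarsest decomposition
of $\CC^d$ along whose pieces the solutions vary holomorphically. Part (1) is
an analytic counterpart of the flatness criterion in~\cite{MMW}, and it is the
easy part of our results. The main work is to describe what happens when the
rank is not constant on $Z$.

Fix $\bb$. Let $P=\CC[\beta_1,\dots,\beta_d]$, graded so that each
$\beta_i-\bb_i$ has degree one, and let $\mm$ be the maximal ideal of $\bb$.
We regard $\CC$ as the module $P/\mm$. For a face $G$, let $P_G$ be the
coordinate ring of $\bb+\CC G$. Given a face $F$, we recursively define graded
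free $P_G$-modules $L^F_G$ for $G\succeq F$, with compatible maps
$L^F_G\to L^F_{G'}$ for $F\preceq G'\preceq G$. Set $L^F_F=P_F$, and for
$G\neq F$ let
\begin{equation}
\label{eqn:minimalExtension}
L^F_G\longrightarrow \varprojlim_{F\preceq G'\prec G}L^F_{G'}
\end{equation}
be a minimal graded free cover over $P_G$, that is, a surjection from a graded
free module that is bijective modulo $\mm$. These modules form the
\emph{minimal extension sheaves} of~\cite{BBFK,BL}. Let $g(F,G)$ be the rank
of $L^F_G$. It is the value at $1$ of a toric $g$-polynomial, although we do
not use this.

Let $\Pi$ be the finite set of cosets $p=a+\ZZ F$, where $F$ is a face and
$a\in\ZZ^d\cap(\bb+\CC F)$, ordered by inclusion. A coset $p$ determines its
face, which we denote by $F_p$. Define integers $m_p$ recursively by
\begin{equation}
\label{eqn:multiplicities}
\sum_{q\subseteq p}m_q\,g(F_q,F_p)=\vol(F_p)\qquad(p\in\Pi),
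\end{equation}
and set
\[
\Delta_p=\{G\succeq F_p\mid (p+\ZZ G)\cap\NN A=\varnothing\},
\qquad
K_p=\ker\Big(L^{F_p}_A\to\bigoplus_{G\in\Delta_p}L^{F_p}_G\Big).
\]

\begin{theorem}
\label{thm:normalForm}
For every $A$ and $\bb$, the integers $m_p$ are nonnegative. Let
$K=\bigoplus_{p\in\Pi}K_p^{\oplus m_p}$. For all germs of holomorphic maps
$(Z,z)\to(\CC^d,\bb)$ there are isomorphisms, compatible with pullback,
\[
\{\text{germs at $z$ of families of solutions over $Z$}\}
\;\cong\;\Hom_P(K,\cO_{Z,z}).
\]
In particular $\Sol(\bb)\cong\Hom_P(K,\CC)$, and a solution deforms along
$(Z,z)$ if and only if the corresponding map $K\to\CC$ lifts to $\cO_{Z,z}$.
If $\sigma$ is simplicial, then $K$ is a direct sum of $\vol(A)$ ideals, and
$K_p$ is the ideal of $\bigcup_{G\in\Delta_p}(\bb+\CC G)$.
\end{theorem}

For curves, it follows that no line has to be removed from the parameter
space, and that the two resonant lines through a rank jump play no special
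role.

\begin{theorem}
\label{thm:curves}
Let $d=2$, with $A$ not necessarily homogeneous.
\begin{enumerate}
\item There are $\vol(A)$ families over all of $\CC^2$ that specialize to a
basis of $\Sol(\beta)$ at every $\beta$ outside the finite set $\cE_A$.
\item For $\bb\in\cE_A$ there is a linear surjection
$\delta\colon\Sol(\bb)\to\CC^2$, with kernel of dimension $\vol(A)-1$, such
that $\varphi$ deforms along a line $\bb+\CC v$ if and only if
$\delta(\varphi)\in\CC v$. It deforms along $\CC^2$ if and only if
$\delta(\varphi)=0$.
\end{enumerate}
\end{theorem}

One would like deformations in different directions to account for rank jumps
in every dimension, as they do for curves. Our last result says exactly how
far this is true.

\begin{theorem}
\label{thm:dichotomy}
\leavevmode
\begin{enumerate}
\item Suppose that $d\leq3$, or that $\sigma$ is simplicial. Then for every
$\bb$, the space $\Sol(\bb)$ has a basis each of whose members deforms along a
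line, and also along a holomorphic arc through $\bb$ whose other points are
nonresonant.
\item For each $d\geq4$ there are a homogeneous $A$, a parameter
$\bb\in\ZZ^d$, and a linear hyperplane in $\Sol(\bb)$ with the following
property. The hyperplane contains every limit, uniform near $x^0$, of solutions
$\varphi_\nu\in\Sol(\beta^{(\nu)})$ with $\beta^{(\nu)}\to\bb$ and
$\beta^{(\nu)}\neq\bb$. It also contains every solution that deforms to first
order along some line.
\end{enumerate}
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:families} identifies families of solutions with
homomorphisms out of a single finitely generated $P$-module.
Section~\ref{sec:decomposition} computes the localizations of that module. The
summands that occur for simplicial cones, for cones over polygons, and for one
graph on a $3$-polytope are studied in Section~\ref{sec:syzygies}. The four
theorems above are proved in Section~\ref{sec:proofs}, which ends with an
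example.

\section{Families of solutions and their Taylor coefficients}
\label{sec:families}

In this section, we translate the deformation problem into commutative
algebra. The construction is the Euler--Koszul action of~\cite{MMW}, with $x$
frozen at $x^0$.

Let $S=\CC[\del]/I_A=\CC[\NN A]$, where $\del^u$ corresponds to $t^{Au}$. If
$M$ is a $\ZZ^d$-graded $S$-module, let a linear form $\ell$ on $\CC^d$ act on
$\mu\in M_a$ by
\begin{equation}
\label{eqn:action}
\ell*\mu=\ell(a)\,\mu+\sum_{j=1}^n\ell(a_j)\,x^0_j\,t^{a_j}\mu .
\end{equation}
These operators commute, so they make the vector space $M$ into a $P$-module
$N(M)$. The functor $M\mapsto N(M)$ is exact. We write $N=N(S)$. The
action~\eqref{eqn:action} comes from the identity
\begin{equation}
\label{eqn:commute}
\del^w(E_i-\beta_i)=\sum_{j=1}^n a_{ij}x_j\del^{w+e_j}
+\big((Aw)_i-\beta_i\big)\del^w .
\end{equation}
The next lemma is Adolphson's argument~\cite[Section~3]{adolphson}, with
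$\beta$ kept as a variable.

\begin{lemma}
\label{lem:finite}
For each $x'\in U$ there are $h\in\CC[x]$ with $h(x')\neq0$ and $r\geq1$ such
that, modulo the left ideal of $D[1/h][\beta]$ generated by $I_A$ and the
$E_i-\beta_i$, every $\del^u$ is a $\CC[x,1/h][\beta]$-linear combination of
the $\del^w$ with $|w|<r$. Moreover, if $M$ is a finitely generated graded
$S$-module, then $N(M)$ is finitely generated over $P$.
\end{lemma}

\begin{proof}
Let $J\subseteq\CC[\xi]$ be the ideal of top degree forms of $I_A$. Suppose
that $\xi\neq0$ is a common zero of $J$ and the forms
$\sum_ja_{ij}x'_j\xi_j$. Let $\Gamma$ be the smallest face of $Q$ containing
the $a_j$ with $\xi_j\neq0$. The barycenter of these $a_j$ is in the relative
interior of $\Gamma$. It is therefore a convex combination, with positive
rational coefficients, of all the columns in $\Gamma$, together with $0$ if
$0\in\Gamma$. Clearing denominators gives $\del^u-\del^v\in I_A$ such that
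$\xi^u\neq0$, the support of $v$ is $\{j\mid a_j\in\Gamma\}$, and
$|u|\geq|v|$, with strict inequality if $0\in\Gamma$. Its top degree form
vanishes at $\xi$. Hence $0\notin\Gamma$, and $\xi_j\neq0$ for all
$a_j\in\Gamma$. The relations among the columns in $\Gamma$ are then
homogeneous, so there is $t\in(\CC^*)^d$ with $\xi_j=t^{a_j}$ for all
$a_j\in\Gamma$. This $t$ is a critical point of
$\sum_{a_j\in\Gamma}x'_jt^{a_j}$, contrary to $x'\in U$.

Thus $J$ and the $d$ linear forms generate an ideal containing all monomials
of some degree $r$. By Cramer's rule, the same holds over $\CC[x,1/h]$ with
$x'$ replaced by $x$, for a suitable minor $h$ with $h(x')\neq0$.
Now~\eqref{eqn:commute} allows us to lower the order of any $\del^u$ with
$|u|\geq r$, which proves the first claim.

Taking $x'=x^0$ and evaluating the coefficients at $x^0$ shows that the
$t^{Aw}$ with $|w|<r$ generate $N$. Shifting the grading of $S$ only composes
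the action of $P$ with a translation. Since $M$ is a quotient of a finite sum
of shifts of $S$, the second claim follows.
\end{proof}

\begin{proposition}
\label{prop:represent}
Let $b\colon Z\to\CC^d$ be holomorphic. Sending $\Phi$ to the map
$t^{Au}\mapsto(\del^u\Phi)(x^0,\cdot)$ is an isomorphism from the module of
families of solutions over $Z$ onto $\Hom_P(N,\cO(Z))$. Every germ in
$\Sol(\beta)$ extends to $\widetilde U$, and $\Sol(\beta)$ is dual to the
fiber of $N$ at $\beta$.
\end{proposition}

\begin{proof}
Consider a formal series $\Phi=\sum_uc_u(x-x^0)^u/u!$ with $c_u\in\cO(Z)$. It
is annihilated by $I_A$ if and only if $c_u=\chi(t^{Au})$ for a $\CC$-linear
map $\chi\colon S\to\cO(Z)$. By~\eqref{eqn:commute}, it is then annihilated by
the $E_i-b_i$ if and only if $\chi$ is $P$-linear. It remains to prove that
such a series converges and continues to $\widetilde U\times Z$.

Take $h$ and $r$ as in Lemma~\ref{lem:finite} for $x'=x^0$, and let
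$W\subseteq U$ be a ball centered at $x^0$ on which $h\neq0$. The vector
$\Psi=(\del^w\Phi)_{|w|<r}$ satisfies $\del_j\Psi=\Theta_j(x,b)\Psi$ for
matrices $\Theta_j$ over $\CC[x,1/h][\beta]$. Let $T(x,\beta)$ be the value at
$\tau=1$ of the solution of the linear ordinary differential equation
\[
\frac{dT}{d\tau}=\sum_j(x_j-x_j^0)\,
\Theta_j\big(x^0+\tau(x-x^0),\beta\big)\,T,\qquad T|_{\tau=0}=\mathrm{Id}.
\]
It is holomorphic on $W\times\CC^d$. Both $\Psi$ and $T(x,b)\Psi(x^0)$ are
annihilated by the operator $\sum_j(x_j-x_j^0)(\del_j-\Theta_j(x,b))$. This
equation determines the homogeneous components of a formal series recursively
from its constant term. So the two vectors agree, and $\Phi$ is holomorphic on
$W\times Z$.

The same argument applies to a formal solution centered at any point of $U$,
and the radius of the ball is bounded below locally uniformly in its center.
Hence $\Phi$ continues along every path in $U$, and the monodromy theorem
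completes the proof.
\end{proof}

\section{Resonant parameters and minimal extension sheaves}
\label{sec:decomposition}

In this section, we prove that $N_\mm\cong K_\mm$. The cosets in $\Pi$ that
meet $\NN A$ correspond to Saito's invariants~\cite{saito-isom}. Those that do
not are the ranking lattices of~\cite{berkesch}, from which we also take the
idea of truncating them by a translate of $\sigma$. The splitting argument is
that of the decomposition theorem for fans~\cite{BBFK,BL}, carried out on the
poset $\Pi$ and over a local ring. Karu~\cite{karu} applied that theorem to
the Ehrhart theory of lattice polytopes.

\subsection{The modules $K_p$}
Fix a face $F$ and write $L_G=L^F_G$. By a \emph{complex} we mean a downward
closed subset $\Delta$ of $\{G\mid G\succeq F\}$. Set
\[
L(\Delta)=\varprojlim_{G\in\Delta}L_G,\qquad
K(\Delta)=\ker\big(L_A\to L(\Delta)\big).
\]
Thus $K_p=K(\Delta_p)$ when $F=F_p$. If $\Delta$ has no elements, then
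$K(\Delta)=L_A$ is free.

\begin{lemma}
\label{lem:degrees}
The map $L_A\to L(\Delta)$ is surjective. If $F\in\Delta$, then $K(\Delta)$
has a graded presentation with generators in degrees $\geq1$ and relations in
degrees $\leq d$.
\end{lemma}

\begin{proof}
Let $G$ be maximal in a complex $\Delta$. Put $\Delta'=\Delta\minus\{G\}$ and
$\del G=\{G'\mid F\preceq G'\prec G\}$. The map $L_G\to L(\del G)$ is
surjective, and there is an exact sequence
\begin{equation}
\label{eqn:MV}
0\to L(\Delta)\to L(\Delta')\oplus L_G\to L(\del G)\to0 .
\end{equation}
Hence $L(\Delta)\to L(\Delta')$ is surjective. All these modules live in
nonnegative degrees, so for $G\neq F$ the minimality
of~\eqref{eqn:minimalExtension} makes $L(\Delta)\to L(\Delta')$ bijective in
degree $0$. Starting from the complex of all $G\succeq F$ and removing one
face at a time, we obtain the first claim and the bound on the generators.

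Call a finitely generated graded $P$-module $M$ \emph{bounded} if all the
$\Tor^P_i(M,\CC)$ live in degrees $\leq d$. If two terms of a short exact
sequence are bounded, then so is the third. If $M$ is a $P_G$-module, the
Koszul complex shows that $\Tor^P_\bullet(M,\CC)$ is the tensor product of
$\Tor^{P_G}_\bullet(M,\CC)$ with an exterior algebra on $d-\dim G$ generators
of degree one. So a bounded $P_G$-module is generated in degrees
$\leq\dim G$, and its minimal free cover over $P_G$ is bounded. Also $P_F$ is
bounded. By~\eqref{eqn:MV} and induction on $|\Delta|$, every $L(\Delta)$ is
bounded. This includes $L_A$, so $K(\Delta)$ is bounded.
\end{proof}

\subsection{The decomposition}
Call $X\subseteq\ZZ^d$ \emph{stable} if $X+\NN A\subseteq X$. If $X$ is a
difference of two stable sets, then $\CC[X]=\bigoplus_{a\in X}\CC t^a$ is a
graded subquotient of the $S$-module $\CC[\ZZ^d]$, and we write
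\[
\cN(X)=N(\CC[X])_\mm .
\]
This applies to each $p\in\Pi$, because $p+\NN A$ and $(p+\NN A)\minus p$ are
stable. Let $R_p=(P_{F_p})_\mm$.

\begin{lemma}
\label{lem:negligible}
If $X$ contains no set $a+\NN F_p$ with $p\in\Pi$ and $a\in p$, then
$\cN(X)=0$.
\end{lemma}

\begin{proof}
The graded primes of $S$ correspond to the faces of $A$. So every finitely
generated graded submodule of $\CC[X]$ has a finite filtration with quotients
of the form $\CC[a+\NN F]$, where $a+\NN F\subseteq X$. By hypothesis
$a\notin\bb+\CC F$, so there is a linear form $\ell$ vanishing on $F$ with
$\ell(a)\neq\ell(\bb)$. By~\eqref{eqn:action}, the polynomial
$\ell-\ell(a)\notin\mm$ annihilates $N(\CC[a+\NN F])$.
\end{proof}

We use the following theorem of Adolphson and
Sperber~\cite[Theorem~1.4]{AS}. Let $f$ be a Laurent polynomial in
$t_1,\dots,t_e$ such that the convex hull $Q_f$ of its exponents and the
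origin has dimension $e$. Suppose that for no nonempty face of $Q_f$ missing
the origin does the corresponding part of $f$ have a critical point in
$(\CC^*)^e$. Then for every $\alpha\in\CC^e$, the algebraic de Rham complex of
$(\CC^*)^e$ twisted by $df+\sum_i\alpha_i\,dt_i/t_i$ has cohomology only in
degree $e$, and its dimension there is the normalized volume of $Q_f$.

\begin{proposition}
\label{prop:decomposition}
The $m_p$ are nonnegative, and $N_\mm\cong K_\mm$ as $P_\mm$-modules.
\end{proposition}

\begin{proof}
\emph{Step 1: a system of modules on $\Pi$.}
Let $\rho=\operatorname{Re}\bb+\theta\operatorname{Im}\bb$ with
$\theta\in\RR$. Given $a\in\ZZ^d$ and a face $F$, the condition
$a\in\rho+\RR F$ holds for all $\theta$ if $a\in\bb+\CC F$, and for at most
one $\theta$ otherwise. We may therefore fix $\theta$ so that
\[
\ZZ^d\cap(\rho+\RR F)=\ZZ^d\cap(\bb+\CC F)\quad\text{for all faces }F.
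\]
Let $Y=\ZZ^d\cap(\rho+\sigma)$. This set is stable, and $\CC[Y]$ is generated
over $S$ by the finitely many lattice points of $\rho+\sum_j[0,1)a_j$. Adding
a large multiple of the sum of the columns in $F_p$ shows that
\begin{equation}
\label{eqn:meetsY}
(a+\NN F_p)\cap Y\neq\varnothing\quad\text{for all $p\in\Pi$ and $a\in p$.}
\end{equation}

For $y\in Y$, let $F$ be the smallest face with $y-\rho\in\RR_{\geq0}F$, and
set $\pi(y)=y+\ZZ F\in\Pi$. Since $\sigma\cap\RR G=\RR_{\geq0}G$ for every
face $G$, we have $y\in p$ if and only if $\pi(y)\subseteq p$. Also
$\pi(y)\subseteq\pi(y+a_j)$, because a face of $\sigma$ containing
$y-\rho+a_j$ contains both $y-\rho$ and $a_j$. Hence, for each downward closed
$\Lambda\subseteq\Pi$, the set $Y\minus\pi^{-1}(\Lambda)$ is stable, and
$\CC[\pi^{-1}(\Lambda)]$ is a quotient of $\CC[Y]$. In particular there are
surjections $\CC[Y\cap p]\to\CC[Y\cap q]$ for $q\subseteq p$. In degree $y$,
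the nonzero terms of this system are those with $p\supseteq\pi(y)$, and so
\[
\CC[\pi^{-1}(\Lambda)]=\varprojlim_{p\in\Lambda}\CC[Y\cap p].
\]
Put $\cF_p=\cN(Y\cap p)$. Exact functors preserve finite limits and
surjections. Therefore
\begin{equation}
\label{eqn:flabby}
\cF_p\longrightarrow\varprojlim_{q\subsetneq p}\cF_q
\quad\text{is surjective for all }p\in\Pi.
\end{equation}

\emph{Step 2: $\cF_p$ is free of rank $\vol(F_p)$ over $R_p$.}
It is finitely generated by Lemma~\ref{lem:finite}. By~\eqref{eqn:meetsY} and
Lemma~\ref{lem:negligible}, $\cN(p\minus Y)=0$, so $\cF_p\cong\cN(p)$. Write
$p=a+\ZZ F$ and $e=\dim F$. A linear form $\ell$ vanishing on $F$ acts on
$N(\CC[p])$ as the scalar $\ell(a)=\ell(\bb)$, so $N(\CC[p])$ is a
$P_F$-module. The claim is clear if $e=0$.

Otherwise, choose linear forms $\ell_1,\dots,\ell_e$ that identify $\ZZ F$
with $\ZZ^e$. Dividing by $t^a$ identifies $\CC[p]$ with
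$\CC[t_1^{\pm1},\dots,t_e^{\pm1}]$. Then $\ell_i-\ell_i(\bb)$ acts as
\[
t_i\frac{\del}{\del t_i}+t_i\frac{\del f}{\del t_i}+\ell_i(a-\bb),
\qquad\text{where } f=\sum_{a_j\in F}x^0_jt^{a_j}.
\]
The Koszul complex of these operators is a twisted de Rham complex. Since
$\conv(\{0\}\cup F)$ is a face of $Q$ and $x^0\in U$, this face equals $Q_f$
and the theorem of Adolphson and Sperber applies. It gives
$\Tor_1^{R_p}(\cF_p,\CC)=0$ and $\dim\cF_p/\mm\cF_p=\vol(F)$, which proves the
claim.

\emph{Step 3: $N_\mm$ as a kernel.}
The set $\Lambda_0=\{p\in\Pi\mid p\cap\NN A=\varnothing\}$ is downward closed.
Let $Y'=Y\minus\pi^{-1}(\Lambda_0)$, so that
$\NN A\supseteq\NN A\cap Y\subseteq Y'$. By~\eqref{eqn:meetsY} and
Lemma~\ref{lem:negligible}, $\cN(\NN A\minus Y)=0$. Suppose that
$a+\NN F_p\subseteq Y'$ with $a\in p\in\Pi$. Then $p\notin\Lambda_0$, so $p$
contains some $a'\in\NN A$, and $a+\NN F_p$ meets
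$a'+\NN F_p\subseteq\NN A$. Hence $\cN(Y'\minus\NN A)=0$ as well, and
\begin{equation}
\label{eqn:kernel}
N_\mm\cong\cN(Y')=\ker\Big(\cF_{\ZZ^d}\to\bigoplus_{p\in\Lambda_0}\cF_p\Big).
\end{equation}

\emph{Step 4: splitting the system.}
For $q\in\Pi$, the map $G\mapsto q+\ZZ G$ is an isomorphism of posets from
$\{G\mid G\succeq F_q\}$ to $\{p\in\Pi\mid p\supseteq q\}$. So we obtain a
system $\cL^q$ on $\Pi$ by setting $\cL^q_p=(L^{F_q}_{F_p})_\mm$ for
$p\supseteq q$, and $\cL^q_p=0$ otherwise. We construct an isomorphism of
systems $\cF\cong\bigoplus_q(\cL^q)^{\oplus m_q}$, one element of $\Pi$ at a
time.

Suppose that it has been constructed on a downward closed set, on which
$m_q\geq0$, and let $p$ be minimal outside that set.
By~\eqref{eqn:minimalExtension}, the induced map
\[
C=\bigoplus_{q\subsetneq p}(\cL^q_p)^{\oplus m_q}\longrightarrow
\varprojlim_{q\subsetneq p}\cF_q
\]
is a minimal free cover over the local ring $R_p$. By Step~2
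and~\eqref{eqn:flabby}, $\cF_p$ is a finitely generated free module mapping
onto the same target. Hence $\cF_p\cong C\oplus R_p^{\oplus m}$ for some
$m\geq0$, compatibly with the maps to the target, where the second summand
maps to zero. Comparing ranks with~\eqref{eqn:multiplicities} gives $m=m_p$.
As $\cL^p_p=R_p$, this extends the isomorphism to $p$.

Finally, $q+\ZZ G\in\Lambda_0$ if and only if $G\in\Delta_q$. Each copy of
$\cL^q$ therefore contributes $(K_q)_\mm$ to the kernel~\eqref{eqn:kernel}.
\end{proof}

\subsection{Prescribing a summand}
Our sharpness statements use the fact that every complex occurs as some
$\Delta_p$. See~\cite{BLR} for a related realization of simplicial complexes
in the local cohomology of monoid rings.

\begin{lemma}
\label{lem:realize}
Let $\sigma\subseteq\RR^d$ be a pointed rational polyhedral cone of dimension
$d\geq2$. Let $\Delta$ be a downward closed set of proper faces of $\sigma$
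that contains the zero face. After a rational linear change of coordinates,
there are a homogeneous $A$ with cone $\sigma$ and a point
$\bb\in\ZZ A=\ZZ^d$ such that $p=\{\bb\}$ satisfies $\Delta_p=\Delta$ and
$m_p=1$.
\end{lemma}

\begin{proof}
Let $H$ be a rational affine hyperplane that misses $0$ and meets every ray of
$\sigma$. For each nonzero face $G$, choose a rational point $u_G\in H$ in the
relative interior of $G$, and let $M$ be the monoid generated by these points.
A linear form $\ell\geq0$ on $\sigma$ that defines a facet is nonconstant on
$H$, and $\ell(M)$ has no accumulation point. So we can choose a rational
point $\bb\in H$ in the interior of $\sigma$ such that $\bb\notin M+\RR F$ for
every facet $F$, and hence for every proper face $F$.

Let $A$ consist of all the $u_G$ and of the points $w_G=(\bb+u_G)/2$ for
$G\notin\Delta$, written in a basis of the lattice that they generate. For
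$G\notin\Delta$ we have $\bb+u_G=2w_G$. Thus $\bb\in\ZZ A$ (take $G=\sigma$),
and $G\notin\Delta_p$.

Now let $F\in\Delta$, and suppose that $F\notin\Delta_p$. Then
$\bb\equiv u+\sum_{G\notin\Delta}n_Gw_G$ modulo $\RR F$, with $u\in M$ and
$n_G\in\NN$. Writing $\nu=\sum n_G$, we get
\[
(2-\nu)\bb\equiv 2u+\sum_{G\notin\Delta}n_Gu_G\pmod{\RR F}.
\]
For $\nu=0$ or $\nu=1$ this gives $\bb\in M+\RR F$, which is false. For
$\nu\geq2$, apply a linear form that vanishes on $F$ and is positive on
$\sigma\minus F$. It is nonpositive on the left side. It is positive on the
right side, because no $G\notin\Delta$ is contained in $F$. This contradiction
shows that $\Delta_p=\Delta$. Lastly, $m_p=\vol(\varnothing)=1$.
\end{proof}

\section{Syzygies of Stanley--Reisner rings}
\label{sec:syzygies}

In this section, we decide in several cases which maps $K(\Delta)\to\CC$ lift
along arcs. By an \emph{arc} we mean a holomorphic germ
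$\gamma\colon(\CC,0)\to(\CC^d,\bb)$, which makes $\CC\{\tau\}$ a $P$-module.
We identify the graded piece $P_1$ with the space of linear forms on $\CC^d$,
by $\ell\mapsto\ell-\ell(\bb)$. For the standard facts about Stanley--Reisner
rings used below, see~\cite[Chapter~5]{BH}.

\begin{lemma}
\label{lem:simplicial}
\leavevmode
\begin{enumerate}
\item If the image of $\sigma$ in $\RR^d/\RR F$ is simplicial, then $L^F_A=P$
and $K(\Delta)$ is the ideal of $\bigcup_{G\in\Delta}(\bb+\CC G)$. It is a
squarefree monomial ideal in a suitable basis of $P_1$.
\item If $F=\varnothing\in\Delta$ and all cones in $\Delta$ are simplicial,
then $L(\Delta)$ is the Stanley--Reisner ring $B$ of $\Delta$. It has one
variable $X_v$ for a chosen generator $v$ of each ray in $\Delta$, and
$\ell\in P_1$ acts as $\sum_v\ell(v)X_v$. The module $K(\Delta)$ is the direct
sum of a free module and the kernel $\Omega$ of a minimal graded free cover of
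$B$ over $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the cone of $G\neq F$ is simplicial modulo $\RR F$. Its facets
containing $F$ are cut out by independent linear forms $y_1,\dots,y_c$. By
induction and a comparison of monomials, the target
of~\eqref{eqn:minimalExtension} is $P_G/(y_1\cdots y_c)$. Hence $L^F_G=P_G$,
and the maps are restrictions of functions. This proves (1). In case (2), it
shows that $L(\Delta)$ is the ring of piecewise polynomial functions on
$\Delta$, which is $B$. The last claim holds because $L_A\to B$ is a
surjection from a free module, by Lemma~\ref{lem:degrees}.
\end{proof}

\begin{lemma}
\label{lem:ideal}
Let $J\subseteq P$ be an ideal, and let $\gamma$ be an arc with
$J\CC\{\tau\}=(\tau^e)\neq0$. Then $\Hom_P(J,\CC\{\tau\})$ is free of rank
one, generated by $q\mapsto\tau^{-e}q(\gamma(\tau))$.
\end{lemma}

\begin{proof}
The surjection $J\otimes_P\CC\{\tau\}\to(\tau^e)$ becomes bijective after
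inverting any $q\in J$ with $q\circ\gamma\neq0$. So its kernel is the torsion
submodule.
\end{proof}

Call an arc \emph{transverse} if it is not contained in $\bb+\CC G$ for any
facet $G$. Along such an arc, the primitive integral support function of each
facet is nonconstant, so $\gamma(\tau)$ is nonresonant for small $\tau\neq0$.

\begin{proposition}
\label{prop:spanning}
Suppose that $d\leq3$ or that $\sigma$ is simplicial. Then for each $p\in\Pi$,
the space $\Hom_P(K_p,\CC)$ is spanned by maps that lift both along a line and
along a transverse arc.
\end{proposition}

\begin{proof}
The asserted property holds for free modules and passes to direct sums. We
first check it for two further kinds of modules.

(i) Let $J$ be a nonzero proper squarefree monomial ideal in a basis
$y_1,\dots,y_d$ of $P_1$, and let $\mu$ be one of its minimal monomial
generators. Consider the line given by $y_i=\tau$ for $y_i\mid\mu$ and $y_i=0$
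otherwise. Consider also the arc given by $y_i=c_i\tau$ for $y_i\mid\mu$ and
$y_i=c_i\tau^{d+1}$ otherwise, which is transverse for generic
$c\in(\CC^*)^d$. Along either of them, $\mu$ has smaller order than every
other minimal generator. By Lemma~\ref{lem:ideal}, the map $J\to\CC$ that
sends $\mu$ to $1$ and the other generators to $0$ lifts along both. These
maps form a basis of $\Hom_P(J,\CC)$.

(ii) Let $\Omega\subseteq\bigoplus_iP(-e_i)$ be a graded submodule generated
in a single degree $e$. For each $i$ and each $v$ outside the spans of the
facets, $\kappa\mapsto\tau^{e_i-e}\kappa_i(\bb+\tau v)$ is a $P$-linear map
$\Omega\to\CC[\tau]$ along a transverse line. At $\tau=0$, it sends
$\kappa\in\Omega_e$ to $\kappa_i(\bb+v)$. No nonzero $\kappa\in\Omega_e$ is
annihilated by all these functionals, so they span
$\Omega_e^*=\Hom_P(\Omega,\CC)$.

Pointed cones of dimension at most two are simplicial. By (i) and
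Lemma~\ref{lem:simplicial}(1), we are left with the case in which $d=3$,
$\sigma$ is the cone over a polygon, and $F_p=\varnothing\in\Delta_p$. Then
$\Delta_p$ is a subcomplex of the boundary of the polygon, and it is enough to
treat the module $\Omega$ of Lemma~\ref{lem:simplicial}(2).

If $\Delta_p$ has at most two vertices, then $B=P/J$ and $\Omega=J$, with $J$
as in (i). If $\Delta_p$ is the whole boundary, then $B$ is Cohen--Macaulay of
dimension two, so $\Omega$ is free by the Auslander--Buchsbaum formula.
Otherwise $\Delta_p$ is a forest with at least three vertices. By Hochster's
formula, the local cohomology of $B$ vanishes in positive degrees, and
$H^2_\mm(B)_0=\widetilde H^1(\Delta_p;\CC)=0$. So $B$ has regularity at most
one over $P$, and $\Omega$ is generated in degrees $\leq2$. Any three rays of
$\sigma$ are linearly independent, so $P_1\to B_1$ is injective. By minimality
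of the cover, $\Omega$ then vanishes in degrees $\leq1$, and (ii) applies.
\end{proof}

In dimension four, a graph on a polytope with nine vertices gives a summand
of a different nature.

\begin{proposition}
\label{prop:graph}
For each $d\geq4$ there are $\sigma$ and $\Delta$ as in
Lemma~\ref{lem:realize} such that the module $K(\Delta)$, formed with
$F=\varnothing$, contains an element $\kappa\notin\mm K(\Delta)$ with
$\mm\kappa\subseteq\mm^2K(\Delta)$.
\end{proposition}

\begin{proof}
First let $d=4$, with coordinates $y_1,\dots,y_4$. For
$\{i,j,k\}=\{1,2,3\}$, set
\[
r_i^\pm=e_i\pm e_4,\qquad s_i=2e_j+2e_k-e_i .
\]
These nine vectors span a four-dimensional cone $\sigma$, which is pointed
because $y_1+y_2+y_3$ is positive on them. The form $6y_i+y_j+2y_k\mp y_4$
vanishes at $s_i$ and $r_j^\pm$, and is positive at the other seven vectors.
So $s_i$ and $r_j^\pm$ span a two-dimensional face whenever $i\neq j$. Let
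$\Delta$ consist of these twelve faces and their subfaces. As a graph,
$\Delta$ is the union of the six paths
\begin{equation}
\label{eqn:paths}
s_j\longrightarrow r_i^\pm\longrightarrow s_k,
\qquad (i,j,k)\text{ a cyclic permutation of }(1,2,3),
\end{equation}
which we orient as shown. By Lemma~\ref{lem:simplicial}(2), it suffices to
find $\kappa\in\Omega\minus\mm\Omega$ with $\mm\kappa\subseteq\mm^2\Omega$.

The graph is connected, so $B$ is Cohen--Macaulay of dimension two. Its
minimal graded resolution over $P$ has the form $0\to C_2\to C_1\to C_0$, and
$\Omega$ is the cokernel of $C_2\to C_1$. Applying $\Hom_P(-,P(-4))$ gives the
minimal resolution of the canonical module $\omega=\Ext^2_P(B,P(-4))$. Thus
the generators of $C_2$ of degree $4-e$ are dual to the minimal generators of
$\omega$ of degree $e$. The generators of $C_1$ of degree $4-e$ are dual to
the minimal relations of $\omega$ of degree $e$.

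By~\cite[Section~5.7]{BH}, the canonical module is the kernel of the signed
restriction map:
\[
\omega=\ker\Big(\bigoplus_{G\text{ an edge of }\Delta}P_G\to
\bigoplus_{G\text{ a vertex of }\Delta}P_G\Big).
\]
It lives in nonnegative degrees, so $C_1$ is generated in degrees $\leq3$. The
space $\omega_0$ is the cycle space of the graph, of dimension $12-9+1=4$. The
relations of degree one form the kernel of $P_1\otimes\omega_0\to\omega_1$.
This kernel consists of the cycles $\eta$ with coefficients in $P_1$ such that
the coefficient of each edge vanishes at both ends of that edge.

We compute these cycles. Since $r_i^\pm$ has valence two, $\eta$ has the same
coefficient $\eta_i^\pm$ on both edges of the path~\eqref{eqn:paths}. This
form vanishes at the independent vectors $s_j,r_i^\pm,s_k$. Hence
\[
\eta_i^\pm=c_i^\pm(w_i\pm y_4),\qquad\text{where } w_i=2y_j+2y_k-y_i
\text{ and }c_i^\pm\in\CC .
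\]
The cycle conditions at $s_1,s_2,s_3$ say that
\[
\eta_i^++\eta_i^-=(c_i^++c_i^-)w_i+(c_i^+-c_i^-)y_4
\]
is independent of $i$. The forms $w_1,w_2,w_3,y_4$ are a basis of $P_1$. So
$c_i^-=-c_i^+$, and $c_i^+$ is independent of $i$. Up to a scalar there is
thus exactly one relation of degree one, given by $\eta_i^\pm=y_4\pm w_i$.
These coefficients span $P_1$. Therefore, if we write
$\eta=\sum_{\nu=1}^4\lambda_\nu\otimes\zeta_\nu$ in a basis
$\zeta_1,\dots,\zeta_4$ of $\omega_0$, then $\lambda_1,\dots,\lambda_4$ is a
basis of $P_1$.

Now transpose. A minimal homogeneous generating set of $\Omega$ consists of
one element $\kappa$ of degree three, dual to $\eta$, and elements
$\kappa_1,\kappa_2,\dots$ of degree at most two. The generator of $C_2$ dual
to $\zeta_\nu$ gives a relation of degree four,
\[
\lambda_\nu\kappa+\sum_lq_{\nu l}\,\kappa_l=0 .
\]
Each $q_{\nu l}$ lies in $\mm^2$ for reasons of degree. Hence
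$\mm\kappa\subseteq\mm^2\Omega$, which settles the case $d=4$.

For $d>4$ we also need that $C_0$ is generated in degrees $\leq1$. Let
$r=r_i^\pm$. Since $r,s_j,s_k$ are independent, $P_1X_r$ is the span of
$X_r^2$, $X_rX_{s_j}$ and $X_rX_{s_k}$. So $P_1B_1$ contains the monomials of
all edges and the squares $X_r^2$. It then contains the $X_{s_i}^2$ as well.
Thus $B_2=P_1B_1$, and since $B_1$ generates the algebra $B$, the claim
follows.

Now replace $\sigma$ by $\sigma\times\RR_{\geq0}^{d-4}$ and keep the same
$\Delta$. The ring $B$ is unchanged, and the new variables $y_5,\dots,y_d$
annihilate it. Marking the new objects by primes, we have
\[
C_0'=C_0[y_5,\dots,y_d],\qquad \Omega'=\Omega+(y_5,\dots,y_d)C_0' .
\]
Setting the new variables to zero maps $\mm'\Omega'$ into $\mm\Omega$, so
$\kappa\notin\mm'\Omega'$. As $\kappa$ has degree three, it lies in
$\mm^2C_0$. For $i\geq5$ we therefore have
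$y_i\kappa\in\mm^2\,y_iC_0\subseteq(\mm')^2\Omega'$. Hence
$\mm'\kappa\subseteq(\mm')^2\Omega'$.
\end{proof}

\section{Deforming \texorpdfstring{$A$}{A}-hypergeometric functions}
\label{sec:proofs}

We now assemble the proofs of the theorems in the introduction, and illustrate
them with a monomial curve.

\begin{proof}[Proof of Theorem~\ref{thm:normalForm}]
The module $N$ is finitely presented by Lemma~\ref{lem:finite}. So
Proposition~\ref{prop:represent} identifies the germs of families with
$\Hom_P(N,\cO_{Z,z})$, compatibly with pullback. The elements of $P\minus\mm$
are units in $\cO_{Z,z}$. A fixed isomorphism $N_\mm\cong K_\mm$ from
Proposition~\ref{prop:decomposition} therefore identifies this module with
$\Hom_P(K,\cO_{Z,z})$. If $\sigma$ is simplicial, then
Lemma~\ref{lem:simplicial}(1) describes the $K_p$ and gives $g(F_p,A)=1$, so
that $\sum_pm_p=\vol(A)$ by~\eqref{eqn:multiplicities}.
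\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
(1) By Proposition~\ref{prop:represent}, the rank of $H_A(\beta)$ is the fiber
dimension of $N$ at $\beta$. If (a) holds, then the coherent sheaf
$N\otimes_P\cO_Z$ is free near $\bb$, because $Z$ is reduced. A basis of its
dual gives (b). Clearly (b) implies (c). If (c) holds, deform a basis of
$\Sol(\bb)$. The resulting families remain independent near $\bb$, so the rank
does not drop there. Fiber dimension is upper semicontinuous, and (a) follows.

(2) Make $\CC[\tau]$ a $P$-module by $\beta=\bb+\tau v$. The quotient of
$N\otimes_P\CC[\tau]$ by its torsion is free, and its rank is the generic rank
on the line. By Proposition~\ref{prop:represent}, a solution
$\varphi\colon N\otimes_P\CC[\tau]\to\CC$ belongs to a family over the entire
line if and only if it annihilates the torsion. This gives the dimension
count.

By Lemma~\ref{lem:degrees}, each $K_p\otimes_P\CC[\tau]$ is either free, or
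has a graded presentation with generators in degrees $\geq1$ and relations in
degrees $\leq d$. Its torsion is therefore annihilated by $\tau^{d-1}$. By
Proposition~\ref{prop:decomposition}, the same holds for the torsion of
$N\otimes_P\CC[\tau]$ after localizing at $\tau=0$. Any lift of $\varphi$ to
$\CC[\tau]/(\tau^d)$ thus sends the torsion into $(\tau)$. So if $\varphi$
deforms to order $d-1$, then it annihilates the torsion.

For sharpness, apply Lemmas~\ref{lem:realize} and~\ref{lem:simplicial}(1) to a
simplicial cone, so that $J=(y_1,\,y_2\cdots y_d)$ is a summand of $K$. Along
the line $y_1=0$, $y_2=\dots=y_d=\tau$, we have
\[
J\otimes_P\CC[\tau]\cong\CC[\tau]/(\tau^{d-1})\oplus\CC[\tau].
\]
Projection to the first summand gives a solution that deforms to order $d-2$
but does not deform along the line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $\bb\in\CC^2$. Lemma~\ref{lem:simplicial}(1) applies to every face, so $K$
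is a direct sum of $\vol(A)$ nonzero ideals. Each is the unit ideal, the
principal ideal of one or two lines, or $\mm$. The last case requires
$F_p=\varnothing$, and then $\bb\in\ZZ^2$, $p=\{\bb\}$ and $m_p=1$. Thus,
ignoring the grading,
\[
K\cong P^{\vol(A)}\ \text{ if }\bb\notin\cE_A,\qquad
K\cong\mm\oplus P^{\vol(A)-1}\ \text{ if }\bb\in\cE_A .
\]
The set $\cE_A$ is algebraic and contained in $\ZZ^2$, so it is finite.

Since $\Hom_P(\mm,P)\cong P$, the module $\Hom_P(N,P)$ is locally free of rank
$\vol(A)$. It is free by the Quillen--Suslin theorem. A basis of it gives
families over $\CC^2$, and these specialize to a basis of $\Sol(\beta)$
wherever $N$ is locally free. This proves (1).

For (2), let $\delta$ be the projection of $\Hom_P(K,\CC)$ onto
$\Hom_P(\mm,\CC)=(\mm/\mm^2)^*=\CC^2$. Maps from the free summand always lift.
By Lemma~\ref{lem:ideal}, the maps $\mm\to\CC$ that lift along $\bb+\tau v$
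are the multiples of the derivative in the direction $v$. A solution that
deforms along $\CC^2$ does so along every line, so it lies in $\ker\delta$.
\end{proof}

\begin{remark}
The dual of any nonzero ideal of $P$ is free. So the same proof gives, for
every $A$ with simplicial cone, $\vol(A)$ families over all of $\CC^d$ that
form a basis of $\Sol(\beta)$ at each $\beta\notin\cE_A$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (1) follows from Theorem~\ref{thm:normalForm} and
Proposition~\ref{prop:spanning}.

For (2), apply Lemma~\ref{lem:realize} to the pair $(\sigma,\Delta)$ of
Proposition~\ref{prop:graph}. By Proposition~\ref{prop:decomposition},
$K(\Delta)_\mm$ is a direct summand of $N_\mm$. Since
$N/\mm^2N=N_\mm/\mm^2N_\mm$, there is $\kappa\in N\minus\mm N$ with
$\mm\kappa\subseteq\mm^2N$. Write
\[
(\beta_i-\bb_i)*\kappa
=\sum_{j,k}\big((\beta_j-\bb_j)(\beta_k-\bb_k)\big)*n_{ijk},
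\qquad n_{ijk}\in N .
\]
For $\psi\in\Sol(\beta)$, let $\chi_\psi\colon N\to\CC$ be the map
$t^{Au}\mapsto(\del^u\psi)(x^0)$. As $\kappa\notin\mm N$, the equation
$\chi_\varphi(\kappa)=0$ defines a hyperplane in $\Sol(\bb)$.

Let $\beta\neq\bb$ and $\psi\in\Sol(\beta)$. Apply $\chi_\psi$ to the relation
above, for an index $i$ that maximizes $|\beta_i-\bb_i|$. This gives
\[
|\chi_\psi(\kappa)|\leq\|\beta-\bb\|_\infty\sum_{i,j,k}|\chi_\psi(n_{ijk})| .
\]
If $\varphi_\nu\to\varphi$ as in the statement, then
$\chi_{\varphi_\nu}\to\chi_\varphi$ pointwise on $N$, and so
$\chi_\varphi(\kappa)=0$. Finally, if $\chi\colon N\to\CC[\tau]/(\tau^2)$
lifts $\chi_\varphi$ along a line, then the same relations give
$\tau\chi(\kappa)=0$. Again $\chi_\varphi(\kappa)=0$.
\end{proof}

\begin{example}
Let $A=\left[\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right]$ and
$\bb=\left[\begin{smallmatrix}1\\2\end{smallmatrix}\right]$, where the rank is
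known to be five~\cite{CDD}. The poset $\Pi$ consists of $\{\bb\}$,
$\bb+\ZZ a_1$, $\bb+\ZZ a_4$ and $\ZZ^2$, with multiplicities $1,0,0,3$. Only
the first of these misses $\NN A$, so $K=\mm\oplus P^3$.

The summand $\mm$ can be seen in a series. Write
$\beta=\bb+\epsilon_1a_1+\epsilon_4a_4$, and sum $x^w/\prod_j\Gamma(w_j+1)$
over all $w$ with $Aw=\beta$, $w_2,w_3\in\NN$ and $w_2+3w_3\equiv2\pmod4$.
Unless $(w_2,w_3)$ is $(2,0)$ or $(0,2)$, both $w_1$ and $w_4$ are negative
integers at $\epsilon=0$. This solution therefore has the expansion
\[
\frac12\Big(\epsilon_1\frac{x_2^2}{x_1}+\epsilon_4\frac{x_3^2}{x_4}\Big)
+O(|\epsilon|^2).
\]
Hence $c_1x_2^2/x_1+c_4x_3^2/x_4$ deforms along the line with direction
$c_1a_1+c_4a_4$. The cases $c_4=0$ and $c_1=0$ are the two resonant
deformations found in~\cite{BFM16}.
\end{example}

\end{document}
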